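\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Tor}{\Gamma\text{-}\mathrm{Tor}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\poe}{\mathrm{poe}}
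\newcommand{\soe}{\mathrm{soe}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ta}{\mathsf{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ptwo}{\mathbf{P}_2}
\newcommand{\To}{\Rightarrow}

\title{Parallel transport in principal 2-bundles via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waldorf constructed the parallel transport along paths and surfaces in a principal 2-bundle with fake-flat connection, and proved that it is a transport 2-functor that depends functorially on the bundle. We give a short proof of this theorem. The pullback of the bundle along a path, a bigon, or a thin homotopy of bigons is flat, and morphisms between flat 2-bundles over a cube are determined by their values at a single point. This rigidity defines the transport and forces its coherence laws. We then show that Waldorf's horizontal lifts compute it.
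\end{abstract}

\tableofcontents

\section{Introduction}

A connection on a categorified bundle should move fibres along paths, and should compare these movements along surfaces. Schreiber and Waldorf \cite{SW13} turned this expectation into axioms. They consider 2-functors on the path 2-groupoid $\Ptwo(M)$ of a manifold $M$, which consists of points, thin homotopy classes of paths, and thin homotopy classes of bigons. A \emph{transport 2-functor} is one that is locally trivial with smooth descent data.

Principal 2-bundles for a strict Lie 2-group $\Gamma$ are a concrete model for categorified bundles \cite{NW13}, and connections on them were defined in \cite{Wal18a}. For such a bundle $\cP$ with fake-flat connection, Waldorf \cite{Wal18b} gave two constructions:
\begin{enumerate}[(1)]
\item For a path $\gamma:x\to y$, a $\Gamma$-equivariant anafunctor $F_\gamma:\cP_x\to\cP_y$. Its points are equivalence classes of words formed from horizontal lifts of pieces of $\gamma$.
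\item For a bigon $\Sigma:\gamma\To\gamma'$, a $\Gamma$-equivariant transformation $\varphi_\Sigma:F_\gamma\To F_{\gamma'}$. It is computed from horizontal lifts of pieces of $\Sigma$.
\end{enumerate}
Both are recalled in Section \ref{sec:back}. We write $\Bun(M)$ for the bicategory of principal $\Gamma$-2-bundles with fake-flat connection over $M$, and $\Tor$ for the bicategory of $\Gamma$-torsors. The purpose of this article is a new proof of the main theorem of \cite{Wal18b}.

\begin{maintheorem}[Waldorf]\label{th:main}
Let $F_\gamma$ and $\varphi_\Sigma$ be given by constructions (1) and (2).
\begin{enumerate}[(a)]
\item For each $\cP$ in $\Bun(M)$, the rules $x\mapsto\cP_x$, $\gamma\mapsto F_\gamma$, $\Sigma\mapsto\varphi_\Sigma$ define a transport 2-functor $\tra_\cP:\Ptwo(M)\to\Tor$.
\item The rule $\cP\mapsto\tra_\cP$ is the object part of a 2-functor $\Bun(M)\to\mathrm{Trans}_\Gamma(M,\Tor)$ into the bicategory of transport 2-functors.
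\end{enumerate}
\end{maintheorem}

Horizontal lifts exist only locally and are not unique. Most of the original proof is therefore spent on comparing different lifts: to make $F_\gamma$ a smooth principal bundle, to see that $\varphi_\Sigma$ is well defined, and again to prove its naturality and its thin homotopy invariance.

We start instead from the fact that the pullback of $\cP$ along a map $f:\R^n\to M$ of rank at most two is flat. Flat 2-bundles over $\R^n$ are \emph{rigid}: restriction to a point is an equivalence on their groupoids of morphisms (Proposition \ref{prop:rigid}). So the identity of $f^*\cP$ extends, essentially uniquely, from the diagonal of $\R^n\times\R^n$ to a smooth family of anafunctors $\cP_{f(a)}\to\cP_{f(b)}$. This family yields $F_\gamma$, and a second use of rigidity yields $\varphi_\Sigma$. Both are smooth and equivariant from the start, and each coherence law holds because it holds on a diagonal. The family is also the space of arrows of a Lie groupoid, in which Waldorf's words can be evaluated as actual composites. This identifies our transport with his.

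Several ingredients are known. Trivializing the pullback is the usual way to treat the holonomy of abelian gerbes \cite{Bry93,CJM04}. The Poincar\'e lemma for flat 2-connections is due to Demessie and S\"amann \cite{DS15}. Our proof of rigidity is the standard argument that a locally constant stack on a cube is constant, which underlies the 2-monodromy of Polesello and Waschkies \cite{PW05}. Describing a flat connection by an isomorphism between the two pullbacks to $X\times X$ goes back to Grothendieck. A topological lemma on maps of rank one is due to Faria Martins and Picken \cite{FMP10}. The final descent argument follows the plan of \cite[Section 6.3]{Wal18b}. For the special 2-bundles that come from an ordinary principal bundle there are direct treatments \cite{FMP10,Voo18,Li19}, which do not cover Theorem \ref{th:main}.

From \cite{Wal18b} we take definitions but no results. We rely on two of the sources used there: the basic theory of 2-bundles with connection \cite{Wal18a}, summarized in Section \ref{sec:bundles}, and the calculus of ordered exponentials \cite{SW11}, summarized in Appendix \ref{app:local}. We do not use the reconstruction of 2-functors from descent data. Sections \ref{sec:paths} and \ref{sec:bigons} construct the transport. Section \ref{sec:back} computes it, first for trivial bundles and then by horizontal lifts. Theorem \ref{th:main} is proved in Section \ref{sec:functor}. The appendix also contains short proofs of the two known lemmas just mentioned.

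\section{Principal 2-bundles}\label{sec:bundles}

We present $\Gamma$ by a crossed module $(G,H,\ta,\alpha)$. Thus $\Obj(\Gamma)=G$, and $(h,g)\in\Mor(\Gamma)=H\rtimes G$ is a morphism from $g$ to $\ta(h)g$. We abbreviate $(1,g)$ to $g$. Source and target in any groupoid are written $\so$ and $\ta$. Horizontal and vertical composition are written $\circ$ and $\bullet$. We suppress associators and the canonical isomorphisms between iterated pullbacks, and we use matrix notation for Maurer--Cartan forms.

A \emph{principal $\Gamma$-2-bundle} over $X$ is a Lie groupoid $\cP$ with a surjective submersion to $X$ and a strict fibre-preserving right $\Gamma$-action, such that $\cP\times\Gamma\to\cP\times_X\cP$ is a weak equivalence. We use the last condition in the following form \cite[Lemmas 3.1.4 and 3.1.6]{Wal18a}: the map
\begin{equation}\label{eq:principal}
\Mor(\cP)\times G\to\Obj(\cP)\times_X\Obj(\cP),\qquad(\rho,g)\mapsto(\so(\rho),\ta(\rho)\cdot g^{-1})
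\end{equation}
is a principal $H$-bundle for the action $(\rho,g)\cdot h=(\rho\cdot(h,1),g\,\ta(h))$. A \emph{$\Gamma$-torsor} is a principal $\Gamma$-2-bundle over a point.

A \emph{1-morphism} $J:\cP\to\cP'$ is a $\Gamma$-equivariant anafunctor over $X$. This is a manifold $J$ over $X$ with anchors $\alpha_l:J\to\Obj(\cP)$ and $\alpha_r:J\to\Obj(\cP')$, and with commuting actions $\rho\circ j\circ\rho'$ of $\cP$ and $\cP'$, such that $\alpha_l$ is a principal $\cP'$-bundle. The notation treats $j$ as an arrow from $\alpha_r(j)$ to $\alpha_l(j)$. There is also a right $\Mor(\Gamma)$-action on $J$, compatible with anchors and actions in the same way as on the arrows of $\cP$. A \emph{2-morphism} is a diffeomorphism preserving all of this. The composite $J'\circ J$ consists of pairs $(j,j')$ with $\alpha_r(j)=\alpha_l(j')$, modulo $(j\circ\rho,j')\sim(j,\rho\circ j')$. The identity 1-morphism is $\Mor(\cP)$.

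A \emph{connection} has components $\Omega^a\in\Omega^1(\Obj(\cP),\mathfrak g)$, $\Omega^b\in\Omega^1(\Mor(\cP),\mathfrak h)$ and $\Omega^c\in\Omega^2(\Obj(\cP),\mathfrak h)$; see \cite[Section 5]{Wal18a} for the full definition. Writing $\omega(f)$ for $f^*\omega$, we have
\begin{equation}\label{eq:omega}
\Omega^a(p\cdot g)=\Ad_g^{-1}\Omega^a(p)+g^{-1}dg,\qquad\Omega^c(p\cdot g)=(\alpha_{g^{-1}})_*\Omega^c(p).
\end{equation}
If the connection is fake-flat, then $(\Omega^a,-\Omega^c)$ is a fake-flat $\Gamma$-connection on $\Obj(\cP)$ in the sense of Appendix \ref{app:local}. A 1-morphism in $\Bun(X)$ carries a form $\nu\in\Omega^1(J,\mathfrak h)$ with
\begin{align}
\nu(\rho\circ j\circ\rho')&=\Omega^b(\rho)+\nu(j)+\Omega'^b(\rho'),\nonumber\\
\nu(j\cdot(h,g))&=(\alpha_{g^{-1}})_*\big(\Ad_h^{-1}\nu(j)+h^{-1}(\alpha_h)_*\Omega'^a(\alpha_r(j))+h^{-1}dh\big),\label{eq:nu1}\\
\ta_*\nu&=\alpha_l^*\Omega^a-\alpha_r^*\Omega'^a,\label{eq:nu2}\\
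d\nu+\tfrac12[\nu\wedge\nu]+\alpha_*(\alpha_r^*\Omega'^a\wedge\nu)&=\alpha_r^*\Omega'^c-\alpha_l^*\Omega^c.\label{eq:nu3}
\end{align}
Here $\alpha_g=\alpha(g,-)$ and $\alpha_h=\alpha(-,h)$. In \cite{Wal18a} the form $\nu$ is called $\nu_0$; it determines the accompanying 2-form $\nu_1$. These forms add under composition, the identity carries $\Omega^b$, and 2-morphisms in $\Bun(X)$ preserve $\nu$. The explicit formulas are needed only in Sections \ref{sec:words} and \ref{sec:lifts}. Elsewhere we use just the following facts, in which $\Con(X)$ denotes the 2-groupoid of fake-flat $\Gamma$-connections on $X$.

\begin{enumerate}[(P1)]
\item $\Bun(X)$ is a bigroupoid, and smooth maps induce pullback 2-functors \cite[Section 5.2]{Wal18a}.
\item There is a 2-functor $L:\Con(X)\to\Bun(X)$ that commutes with pullback. It sends $(A,B)$ to the trivial bundle $X\times\Gamma$ with a connection, denoted $\cI_{A,B}$ \cite[Proposition 5.4.4]{Wal18a}.
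\item Every object of $\Bun(X)$ is locally isomorphic to some $\cI_{A,B}$. On Hom-groupoids $L$ is fully faithful, and it is essentially surjective on them if $X$ is contractible \cite[Propositions 5.4.6 and 5.4.9]{Wal18a}.
\end{enumerate}
In addition, 1-morphisms and 2-morphisms glue over open covers of $X$, because they are manifolds over $X$ with forms, and maps between these.

We regard a fibre $\cP_x$ as an object of $\Bun(*)$, and pass to $\Tor$ by forgetting the forms. Over a point, $\Con(*)$ is the delooping $B\Gamma$, and $L$ gives the 2-functor $i:B\Gamma\to\Tor$ that lets $\Gamma$ act on itself from the left.

\section{Parallel transport along paths}\label{sec:paths}

We first prove the rigidity statement, then use it to relate the fibres of a flat bundle to each other, and finally define $F_\gamma$.

\subsection{Flat 2-bundles over boxes}

A \emph{box} is a product of finitely many non-empty open intervals, bounded or not. A point counts as a box. We call an object of $\Bun(X)$ \emph{flat} if it is locally isomorphic to $\cI_{0,0}$. Pullbacks of flat bundles are flat.

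\begin{lemma}\label{lem:flat}
If $\cP$ is in $\Bun(M)$ and $f:X\to M$ has rank at most two everywhere, then $f^*\cP$ is flat.
\end{lemma}

\begin{proof}
Locally $\cP\cong\cI_{A,B}$ by (P3). The curvature of $(A,B)$ is a 3-form, so its pullback along $f$ vanishes. Now apply Lemma \ref{lem:poincare}(a) on small coordinate boxes in $X$.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $\psi:X'\to X$ be a smooth map between boxes, and let $\cE,\cE'$ be flat bundles over $X$. Then
\[\psi^*:\Hom(\cE,\cE')\to\Hom(\psi^*\cE,\psi^*\cE')\]
is an equivalence of groupoids.
\end{proposition}

\begin{proof}
By restricting further to a point of $X'$, we see that it suffices to treat the case where $X'$ is a point. Put $\cH(V)=\Hom(\cE|_V,\cE'|_V)$. Call a box $U\subseteq X$ \emph{good} if $\cH(V)\to\cH(v)$ is an equivalence for all open boxes $V\subseteq U$ and all $v\in V$. Restriction between nested open boxes inside a good box is then an equivalence, too. A box over which $\cE$ and $\cE'$ are isomorphic to $\cI_{0,0}$ is good, by (P3) and Lemma \ref{lem:poincare}(b). So every point has a good neighbourhood.

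Suppose a box $U$ is the union of good boxes $U_1$ and $U_2$. Let $V\subseteq U$ be an open box contained in neither, and put $V_j=V\cap U_j$. As $V$ is connected, $V_1\cap V_2$ is non-empty, hence a box. By gluing, $\cH(V)$ is the 2-fibre product of
\[\cH(V_1)\to\cH(V_1\cap V_2)\leftarrow\cH(V_2).\]
Both arrows are equivalences, hence so are both functors $\cH(V)\to\cH(V_j)$. Thus $U$ is good.

A box with compact closure in $X$ is obtained from finitely many small good boxes by such unions, taken in one coordinate direction after another. So it is good. Finally, every open box in $X$ is an increasing union of such boxes. The restrictions between them are equivalences, and gluing shows that $X$ is good.
\end{proof}

\subsection{Propagators}

\begin{definition}
Let $\cE$ be flat over a box $X$. A \emph{propagator} of $\cE$ is a 1-morphism $K:\pr_1^*\cE\to\pr_2^*\cE$ over $X^2$ together with a 2-morphism $u:\id_\cE\To\Delta^*K$, where $\Delta$ is the diagonal.
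\end{definition}

We write $K(a,b):\cE_a\to\cE_b$ for the pullback of $K$ along $(a,b)$. Here $a$ and $b$ may be points or smooth maps into $X$, such as the projections of a power $X^n$. A 2-morphism over $X^n$ is \emph{normalized} if its restriction to the diagonal $X\subseteq X^n$ is the identity, once every $K(a,a)$ is identified with the identity by $u$.

\begin{proposition}\label{prop:K}
\begin{enumerate}[(a)]
\item Every flat bundle over a box has a propagator. We fix one for each bundle.
\item There is a unique normalized $\mu:K(b,c)\circ K(a,b)\To K(a,c)$ over $X^3$. It is associative, with unit $u$.
\item For each 1-morphism $J:\cE\to\cE'$ there is a unique normalized $\hat J:J_b\circ K(a,b)\To K'(a,b)\circ J_a$ over $X^2$. We have $\widehat{\id}=\id$ and
\begin{align*}
\hat J(a,c)\bullet(\id\circ\mu)&=(\mu'\circ\id)\bullet(\id\circ\hat J(a,b))\bullet(\hat J(b,c)\circ\id),\\
\widehat{J'\circ J}&=(\hat J'\circ\id)\bullet(\id\circ\hat J),\\
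\hat J_2\bullet(\theta_b\circ\id)&=(\id\circ\theta_a)\bullet\hat J_1\qquad\text{for every 2-morphism }\theta:J_1\To J_2.
\end{align*}
\item Let $\cE'$ be flat over a box $X'$. Let $\psi:U\to X$ be a smooth map on an open box $U\subseteq X'$, with $\cE'|_U=\psi^*\cE$. There is a unique normalized $r_\psi:K'(a,b)\To K(\psi(a),\psi(b))$ over $U^2$. It respects $u$, $\mu$ and the $\hat J$, and $r_{\psi\circ\psi'}=r_\psi\bullet r_{\psi'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:rigid} to the diagonals. Essential surjectivity gives (a). Full faithfulness gives existence and uniqueness of $\mu$, $\hat J$ and $r_\psi$. Each remaining claim is an equation between 2-morphisms over a power of a box, so by faithfulness it can be checked on the diagonal. There both sides are the identity, except in the last equation of (c), where both sides are $\theta$.
\end{proof}

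\subsection{Definition of parallel transport along paths}\label{sec:defpaths}

Fix $\cP$ in $\Bun(M)$. For a map $f$ of rank at most two from a box to $M$, let $K^f$ be the propagator of $f^*\cP$. As in the definition of $\Ptwo(M)$ \cite[Section 2.1]{SW11}, paths, bigons and their homotopies have sitting instants. We can therefore extend them constantly to $\R$, $\R^2$ and $\R^3$, and treat them together.

\begin{definition}
A \emph{family of paths} from $x$ to $y$ over a box $S$ is a smooth map $\gamma:S\times\R\to M$ of rank at most two such that, for some $\epsilon>0$, $\gamma(s,t)=x$ for $t<\epsilon$ and $\gamma(s,t)=y$ for $t>1-\epsilon$. Its \emph{parallel transport} is the 1-morphism
\[F_\gamma:=K^\gamma((s,0),(s,1)):S\times\cP_x\to S\times\cP_y\qquad\text{in }\Bun(S).\]
\end{definition}

A path is a family over a point, a bigon is a family over $\R$, and a thin homotopy of bigons is a family over $\R^2$. For a path, $F_\gamma$ is a $\Gamma$-equivariant anafunctor $\cP_x\to\cP_y$. Until Section \ref{sec:words}, where we compare it with construction (1), $F_\gamma$ has only this meaning.

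Let $\gamma=\gamma_2*\gamma_1$ be the concatenation of two families over $S$. Near $S\times[0,1]$ we have $\gamma_j=\gamma\circ\psi_j$, where $\psi_1(s,t)=(s,\frac t2)$ and $\psi_2(s,t)=(s,\frac{1+t}2)$. The constant path $\id_x$ is the composite of $\psi_0:\R\to *$ with $x:*\to M$. For these data, and for a 1-morphism $J:\cP\to\cP'$, we define
\begin{align*}
c_{\gamma_1,\gamma_2}&:=\mu\bullet(r_{\psi_2}\circ r_{\psi_1}):F_{\gamma_2}\circ F_{\gamma_1}\To F_{\gamma_2*\gamma_1},\\
u_x&:=r_{\psi_0}^{-1}\bullet u:\id_{\cP_x}\To F_{\id_x},\\
J_\gamma&:=\widehat{\gamma^*J}\,((s,0),(s,1)):J_y\circ F_\gamma\To F'_\gamma\circ J_x.
\end{align*}

A smooth map $\psi:S'\to S$ gives a 2-morphism $r_{\psi\times\id}:F_{\gamma\circ(\psi\times\id)}\To\psi^*F_\gamma$. If $S'$ is a point $s$, this identifies the transport along the path $\gamma(s,-)$ with the fibre of $F_\gamma$ at $s$. We always make this identification. By Proposition \ref{prop:K}(d), every $r_{\psi\times\id}$ is then the identity on fibres, and the fibres of $c_{\gamma_1,\gamma_2}$ and $J_\gamma$ are the corresponding 2-morphisms for the individual paths.

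\begin{lemma}\label{lem:model}
Let $f:X\to M$ be a map of rank at most two on a box. For paths $\beta:a\to b$ in $X$, the 2-morphisms $r_\beta:F_{f\circ\beta}\To K^f(a,b)$ turn $c$ into $\mu$, $u_{f(a)}$ into $u$, and $J_{f\circ\beta}$ into $\widehat{f^*J}(a,b)$.
\end{lemma}

\begin{proof}
This is Proposition \ref{prop:K}(d), since $(\beta_2*\beta_1)\circ\psi_j=\beta_j$ near $[0,1]$ and a constant path factors through $\psi_0$.
\end{proof}

\section{Parallel transport along bigons}\label{sec:bigons}

The transport of a family is a 1-morphism between constant bundles. By rigidity its fibres are canonically isomorphic, and this is the transport along bigons.

\subsection{Definition of parallel transport along bigons}

\begin{lemma}\label{lem:m}
Let $F:S\times\mathcal V\to S\times\mathcal W$ be a 1-morphism over a box $S$, with $\mathcal V,\mathcal W$ in $\Bun(*)$. There is a unique 2-morphism $m(s,s'):F_s\To F_{s'}$ over $S^2$ that is the identity on the diagonal. It satisfies $m(s',s'')\bullet m(s,s')=m(s,s'')$. It commutes with 2-morphisms $F\To F'$, with composition of 1-morphisms, and with pullback along maps of boxes. If $F$ is pulled back from a point, then $m=\id$.
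\end{lemma}

\begin{proof}
Constant bundles are flat by Lemma \ref{lem:flat}. So Proposition \ref{prop:rigid} gives existence and uniqueness, and reduces each equation to the diagonal, where it is trivial.
\end{proof}

\begin{definition}
The \emph{parallel transport along a bigon} $\Sigma:\gamma\To\gamma'$ is $\varphi_\Sigma:=m(0,1):F_\gamma\To F_{\gamma'}$, where $m$ belongs to the 1-morphism $F_\Sigma$ over $\R$.
\end{definition}

Suppose that $\Sigma(s,t)=\Xi(\psi(s),t)$ for $s$ near $[0,1]$, where $\Xi$ is a family over $S$ and $\psi$ is a curve in $S$. Since $m$ commutes with pullback along $\psi$ and with $r_{\psi\times\id}$, we get
\begin{equation}\label{eq:m}
\varphi_\Sigma=m(\psi(0),\psi(1)),\qquad\text{with $m$ belonging to }F_\Xi.
\end{equation}

\subsection{Compatibility and naturality}

\begin{proposition}\label{prop:bigons}
\begin{enumerate}[(a)]
\item For vertical composition, $\varphi_{\Sigma'\bullet\Sigma}=\varphi_{\Sigma'}\bullet\varphi_\Sigma$ and $\varphi_{\id_\gamma}=\id$.
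\item For horizontally composable $\Sigma_j:\gamma_j\To\gamma_j'$, we have $c_{\gamma_1',\gamma_2'}\bullet(\varphi_{\Sigma_2}\circ\varphi_{\Sigma_1})=\varphi_{\Sigma_2*\Sigma_1}\bullet c_{\gamma_1,\gamma_2}$.
\item For $J:\cP\to\cP'$ and $\Sigma:\gamma\To\gamma'$, we have $J_{\gamma'}\bullet(\id\circ\varphi_\Sigma)=(\varphi'_\Sigma\circ\id)\bullet J_\gamma$.
\item For $f$ as in Lemma \ref{lem:model} and a bigon $D:\beta\To\beta'$ in $X$, we have $r_{\beta'}\bullet\varphi_{f\circ D}=r_\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:m} with $\Xi=\Sigma'\bullet\Sigma$, the first claim of (a) says $m(0,1)=m(\frac12,1)\bullet m(0,\frac12)$. The second is \eqref{eq:m} with $S$ a point. Claims (b), (c) and (d) say that $m$ commutes with the 2-morphisms $c_{\Sigma_1,\Sigma_2}$, $J_\Sigma$ and $r_D$ over $\R$. Here we use that $m=\id$ for the constant 1-morphisms $J_x$, $J_y$ and $K^f(a,b)$.
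\end{proof}

\begin{remark}\label{rem:pullback}
All constructions so far depend only on the bundles pulled back to boxes. Hence, for any smooth $f:N\to M$, the data $F,c,u,J_\gamma,\varphi$ of $f^*\cP$ are those of $\cP$ on the image paths and bigons.
\end{remark}

\section{Backwards compatibility}\label{sec:back}

We compare the transport just defined with two earlier ones: the ordered exponentials of \cite{SW11} in a trivial bundle, and constructions (1) and (2) in general.

\subsection{Trivial principal 2-bundles}

We use the 2-functors $F_{A,B}$ and the transformations $\rho_{g,\phi}$ of Appendix \ref{app:local}.

\begin{proposition}\label{prop:trivial}
For the bundles $\cI_{A,B}$ there are 2-morphisms $\eta_\gamma:i(F_{A,B}(\gamma))\To F_\gamma$, compatible with pullback. They turn $c$ and $u_x$ into identities, $L(g,\phi)_\gamma$ into $i(\rho_{g,\phi}(\gamma))$, and $\varphi_\Sigma$ into $i(F_{A,B}(\Sigma))$.
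\end{proposition}

\begin{proof}
Let $\kappa:\R\to G$ solve $\dot\kappa=-A(\dot\gamma)\kappa$ with $\kappa(0)=1$. Then $(\kappa,0)$ is a gauge transformation from $(0,0)$ to $\gamma^*(A,B)$, so $L(\kappa(b)\kappa(a)^{-1},0)$ is a propagator of $\gamma^*\cI_{A,B}$. By rigidity it has a unique normalized 2-morphism to $K^\gamma$. Let $\eta_\gamma$ be its value at $(0,1)$. These explicit propagators compose strictly and pull back strictly along maps of intervals. By uniqueness, $\mu$ and $r_\psi$ are identities for them, and hence so are $c$ and $u_x$.

Let $(g,\phi):(A,B)\to(A',B')$ be a gauge transformation, pulled back along $\gamma$, and put $J=L(g,\phi)$. Then $\hat J(0,t)^{-1}$ is a 2-morphism $L(\kappa'g(0),0)\To L(g\kappa,\phi)$ over $\R$. By (P3) it comes from a gauge 2-transformation $w:\R\to H$, and $w(0)=1$ by normalization. Condition \eqref{eq:2gauge} for $w$ is exactly the differential equation \eqref{eq:h}. So $w(1)=h_{g,\phi}(\gamma)$, which is the claim about $L(g,\phi)_\gamma$.

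Because of its sitting instants, a bigon can be written as $\Sigma=\Sigma\circ D$ with $D$ a bigon in $\R^2$. By Remark \ref{rem:pullback} we may therefore assume $M=\R^2$. Lemma \ref{lem:poincare}(a) gives a gauge transformation $(g,\phi):(0,0)\to(A,B)$. The claim holds for $(0,0)$, which is pulled back from a point. Proposition \ref{prop:bigons}(c) determines $\varphi_\Sigma$ for $(A,B)$ from its value for $(0,0)$ and the $L(g,\phi)_\gamma$. Pseudonaturality of $\rho_{g,\phi}$ determines $i(F_{A,B}(\Sigma))$ by the same equation. So the two agree.
\end{proof}

\subsection{Horizontal lifts of paths}\label{sec:words}

Let $\cE$ be flat over a box $X$. We regard a point $k$ of its propagator as an arrow from $\alpha_r(k)$ to $\alpha_l(k)$. By Proposition \ref{prop:K}(b), $\mu$ makes these arrows into a category $\cK$ with objects $\Obj(\cE)$. The 2-morphism $u$ identifies $\Mor(\cE)$ with the arrows over the diagonal, and the two actions of $\cE$ become composition in $\cK$.

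The left anchor $K\to\Obj(\cE)\times X$ is a surjective submersion. So for each $k$ we can choose $k'$, locally smoothly in $k$, such that $k\circ k'$ lies over the diagonal and hence is invertible. Therefore $\cK$ is a Lie groupoid. Since $\mu$ and $u$ are 2-morphisms, $\nu$ is additive under composition and restricts to $\Omega^b$ on $\Mor(\cE)$, and for composable $z,z'\in\Mor(\Gamma)$ we have
\begin{equation}\label{eq:inter}
(k\cdot z)\circ(k'\cdot z')=(k\circ k')\cdot(z\circ z').
\end{equation}

\begin{lemma}\label{lem:Q}
For $p\in\Obj(\cE)$ let $Q_p=\{(k,g)\in K\times G\mid\so(k)=p\}$, with projection $(k,g)\mapsto\ta(k)\cdot g^{-1}$ and with the $H$-action given by the same formula as in \eqref{eq:principal}. Then $Q_p$ is a principal $H$-bundle over $\Obj(\cE)$, and $\nu$ is a connection on it. For a section $(k,g)$ of $Q_p$ along a smooth map $\Phi$, the pair $(g^{-1},k^*\nu)$ is a gauge transformation from $\Phi^*(\Omega^a,-\Omega^c)$ to $(0,0)$.
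\end{lemma}

\begin{proof}
Locally on $X$ choose arrows from $p$ to objects $e(a)\in\cE_a$, smoothly in $a$. Composition with them identifies $Q_p$ locally with the pullback of \eqref{eq:principal} along the map that sends $q\in\cE_a$ to $(e(a),q)$. On $Q_p$ the right anchor is constant. Hence \eqref{eq:nu1} says that $\nu$ is a connection. After inserting $\alpha_l(k)=\Phi\cdot g$ and \eqref{eq:omega}, equations \eqref{eq:nu2} and \eqref{eq:nu3} become the two equations \eqref{eq:gauge}.
\end{proof}

A path of objects is \emph{horizontal} if $\Omega^a$ vanishes along it, and a path of arrows is horizontal if $\nu$ does. By \eqref{eq:omega}, any path $\beta$ of objects becomes horizontal after multiplication by a solution of $\dot g=-\Omega^a(\dot\beta)g$. By \eqref{eq:nu2}, the source of a horizontal path of arrows is horizontal if and only if its target is.

Let $\beta:[a,b]\to\Obj(\cE)$ be horizontal, with $p=\beta(a)$. On its horizontal lift to $Q_p$ through $(\id_p,1)$ we have $g=1$, by \eqref{eq:omega} and \eqref{eq:nu2}. So there is a unique horizontal path of arrows
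\[[\beta]_t:\beta(a)\to\beta(t)\qquad\text{with }[\beta]_a=\id.\]
Put $[\beta]=[\beta]_b$. Uniqueness and \eqref{eq:nu1} give $[\beta\cdot g]=[\beta]\cdot g$ for constant $g$. Uniqueness also shows that $[\beta]$ is multiplicative under subdivision of $[a,b]$, and that the maps $r_\psi$ preserve these brackets. If $k$ is a horizontal path of arrows with horizontal source $\beta$ and target $\beta'$, then $k(t)\circ[\beta]_t\circ k(a)^{-1}$ has the defining properties of $[\beta']_t$. Thus
\begin{equation}\label{eq:square}
k(b)\circ[\beta]=[\beta']\circ k(a).
\end{equation}

We now recall construction (1) from \cite[Section 3.2]{Wal18b}. A \emph{word} over $\gamma$ is an expression
\[\xi=\rho_n*\gamma_n*\dots*\rho_1*\gamma_1*\rho_0.\]
Here $0=t_0<\dots<t_n=1$, each $\gamma_j$ is a horizontal lift of $\gamma|_{[t_{j-1},t_j]}$ to $\Obj(\cP)$, and the $\rho_j\in\Mor(\cP)$ satisfy $\ta(\rho_{j-1})=\gamma_j(t_{j-1})$ and $\so(\rho_j)=\gamma_j(t_j)$. Let $W_\gamma$ be the set of words modulo two moves. The first inserts an identity at a new subdivision point. The second takes a horizontal path $\sigma$ in $\Mor(\cP)$ with source $\gamma_j$, and replaces
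\[\rho_j*\gamma_j*\rho_{j-1}\qquad\text{by}\qquad(\rho_j\circ\sigma(t_j)^{-1})*\ta(\sigma)*(\sigma(t_{j-1})\circ\rho_{j-1}).\]
The anchors are $\alpha_l(\xi)=\so(\rho_0)$ and $\alpha_r(\xi)=\ta(\rho_n)$. The word $\rho\circ\xi\circ\rho'$ has outer letters $\rho'^{-1}\circ\rho_n$ and $\rho_0\circ\rho^{-1}$. An element $(h,g)$ acts by $(h^{-1},\ta(h)g)$ on $\rho_0$ and by $g$ on all other letters. The charts of $W_\gamma$ are maps $(p,\rho')\mapsto\zeta(p)\circ\rho'$, where $\zeta$ is a local section of $\alpha_l$ of the form $\zeta(p)=(\rho(p)\circ\xi_0)\cdot g(p)$ with $\rho$ and $g$ smooth.

Taking $\cE=\gamma^*\cP$, we evaluate words in $\cK$:
\[[\xi]:=\rho_n\circ[\gamma_n]\circ\dots\circ\rho_1\circ[\gamma_1]\circ\rho_0.\]

\begin{proposition}\label{prop:words}
The map $\xi\mapsto[\xi]^{-1}$ is an isomorphism $W_\gamma\to F_\gamma$ of $\Gamma$-equivariant anafunctors. It takes concatenation of words to $c$.
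\end{proposition}

\begin{proof}
The first move preserves $[\xi]$ by multiplicativity, and the second by \eqref{eq:square}. By construction the map respects the anchors, the two groupoid actions, and concatenation. It respects the $\Mor(\Gamma)$-action by \eqref{eq:inter}, because $(h^{-1},\ta(h)g)$ is the inverse of $(h,g)$ under composition.

\emph{Surjectivity.} Lift short pieces of $\gamma$ by local sections, and make the lifts horizontal. Given $p\in\Obj(\cP_x)$, multiply them one after another by constants in $G$, so that the initial point of each receives a morphism from the previous end point, beginning with $p$. This is possible because \eqref{eq:principal} is surjective. So $p$ is the left anchor of a word. Since $\cP_y$ acts transitively on the fibres of $\alpha_l$ in $F_\gamma$, the map is onto.

\emph{Injectivity.} Let $[\xi]=[\xi']$, and pass to a common subdivision. Put $k_j(t)=[\gamma_j]_t\circ\rho_{j-1}\circ\dots\circ[\gamma_1]\circ\rho_0$, and define $k_j'$ likewise. Then $\sigma_j=k_j'\circ k_j^{-1}$ is horizontal and lies over the diagonal, so it is a horizontal path in $\Mor(\cP)$ with source $\gamma_j$ and target $\gamma_j'$. The moves given by $\sigma_1,\dots,\sigma_n$ turn $\xi$ into $\xi'$. For the last letter this uses $[\xi]=[\xi']$.

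Finally, by equivariance each $\zeta$ becomes a smooth local section of the principal bundle $\alpha_l:F_\gamma\to\Obj(\cP_x)$. So the charts of $W_\gamma$ become local trivializations of $F_\gamma$.
\end{proof}

\subsection{Horizontal lifts of bigons}\label{sec:lifts}

Let $\Phi:[s_0,s_1]\times[a,b]\to\Obj(\cE)$ be smooth, with edges
\[\beta=\Phi(s_0,-),\qquad\beta'=\Phi(s_1,-),\qquad\lambda=\Phi(-,a),\qquad\lambda'=\Phi(-,b).\]
We write $\soe(\Phi)\in H$ for the surface-ordered exponential of $(\Omega^a,-\Omega^c)$ over $\Phi$, reparameterized as a bigon $\lambda'*\beta\To\beta'*\lambda$.

\begin{lemma}\label{lem:stokes}
Suppose that $\beta$, $\beta'$, $\lambda$ and $\lambda'\cdot g$ are horizontal, where $g$ is a path in $G$ with $g(s_0)=1$. Put $h=\soe(\Phi)$. Then $g(s_1)=\ta(h)^{-1}$ and
\[[\lambda'\cdot g]\circ[\beta]=([\beta']\circ[\lambda])\cdot(h^{-1},1).\]
\end{lemma}

\begin{proof}
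Let $p=\Phi(s_0,a)$. Transport $(\id_p,1)\in Q_p$ along $\lambda$, and then along each curve $\Phi(s,-)$. This gives a section along $\Phi$, whose value at $(s_1,b)$ is $v=([\beta']\circ[\lambda],1)$. Its connection form $\phi$ vanishes along the three edges $\beta,\beta',\lambda$. Apply \eqref{eq:stokes} to the gauge transformation of Lemma \ref{lem:Q}. It says that the path-ordered exponential of $\phi$ along the fourth edge is $h^{-1}$. So the horizontal lift of $\lambda'$ through $([\beta],1)$ ends at $v\cdot h^{-1}$. But this lift is $s\mapsto([\lambda'\cdot g]_s\circ[\beta],g(s))$.
\end{proof}

We recall construction (2) from \cite[Sections 4.1 and 4.2]{Wal18b}. The bigon $\Sigma$ is cut into strips $[s_0,s_1]\times[0,1]$ that are \emph{small}: for some subdivision $(t_j)$, the image of each rectangle $[s_0,s_1]\times[t_{j-1},t_j]$ lies in the domain of a local section of $\Obj(\cP)$. A \emph{horizontal lift} of a strip consists of
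\begin{itemize}
\item a subdivision, and lifts $\Phi_j$ of $\Sigma$ on its rectangles, with horizontal edges $\gamma_j=\Phi_j(s_0,-)$, $\gamma_j'=\Phi_j(s_1,-)$ and $\lambda_j=\Phi_j(-,t_{j-1})$;
\item paths $g_1,\dots,g_n$ in $G$ with $g_j(s_0)=1$;
\item horizontal paths $\rho_0,\dots,\rho_n$ in $\Mor(\cP)$, with $\rho_0$ and $\rho_n$ constant, such that $\ta(\rho_{j-1})=\lambda_j$ and $\so(\rho_j)=\lambda_j'\cdot g_j$, where $\lambda_j'=\Phi_j(-,t_j)$.
\end{itemize}
Its \emph{source} $\xi$ is the word with letters $\gamma_j$ and $\rho_j(s_0)$. Its \emph{target} $\xi'$ is the word with letters $\gamma_j'$ and
\[\rho_0'=\rho_0,\qquad\rho_j'=\rho_j(s_1)\cdot(h_j^{-1},g_j(s_1)^{-1}),\qquad\text{where }h_j=\soe(\Phi_j).\]
Construction (2) sends source to target on each strip, and composes the resulting maps.

\begin{proposition}\label{prop:lifts}
On a small strip, every class in $W_{\Sigma(s_0,-)}$ is the source of a horizontal lift. Every horizontal lift satisfies $m(s_0,s_1)([\xi]^{-1})=[\xi']^{-1}$, with $m$ belonging to $F_\Sigma$. Hence Proposition \ref{prop:words} identifies construction (2) with $\varphi_\Sigma$.
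\end{proposition}

\begin{proof}
We work in the groupoid $\cK$ of $\Sigma^*\cP$.

\emph{Existence.} Compose $\Sigma$ with the local sections. Multiply by $G$-valued functions to get lifts $\Phi_j$ that are horizontal along $\lambda_j$ and along all curves $\Phi_j(s,-)$. As in the proof of surjectivity above, we can multiply them by constants and choose the $\rho_j(s_0)$ so that $\xi$ represents the given class. Let $g_j$ make $\lambda_j'\cdot g_j$ horizontal. The paths $\lambda_1$ and $\lambda_n'\cdot g_n$ are constant in $\cP$, being horizontal and of the form $q\cdot g(s)$ with $q$ fixed. So we can take $\rho_0$ and $\rho_n$ constant, and put $\rho_j(s)=[\lambda_{j+1}]_s\circ\rho_j(s_0)\circ[\lambda_j'\cdot g_j]_s^{-1}$ for $0<j<n$.

\emph{The formula.} Take any horizontal lift, and put $\lambda_0=\so(\rho_0)$ and $\lambda_{n+1}=\ta(\rho_n)$. For $1\le j\le n$ the path $\lambda_j'\cdot g_j$ is horizontal, since $\rho_j$ and its target are. So Lemma \ref{lem:stokes} applies to $\Phi_j$. With $k_j=[\gamma_j']\circ[\lambda_j]$ we obtain
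\[\rho_j'\circ k_j=\rho_j(s_1)\circ(k_j\cdot(h_j^{-1},1))=\rho_j(s_1)\circ[\lambda_j'\cdot g_j]\circ[\gamma_j]=[\lambda_{j+1}]\circ\rho_j(s_0)\circ[\gamma_j].\]
In the first step, \eqref{eq:inter} shows that both sides equal $\big(\rho_j(s_1)\circ(k_j\cdot g_j(s_1))\big)\cdot(h_j^{-1},\ta(h_j))$. The second step is Lemma \ref{lem:stokes}, and the third is \eqref{eq:square}. We also have $\rho_0'\circ[\lambda_0]=[\lambda_1]\circ\rho_0$ by \eqref{eq:square}. Chaining these equations gives
\[[\xi']\circ[\lambda_0]=[\lambda_{n+1}]\circ[\xi].\]
On the other hand, $m(s_0,-)$ is a 2-morphism out of a constant 1-morphism. So $k(s)=m(s_0,s)([\xi]^{-1})$ is a horizontal path of arrows, with source $\lambda_{n+1}$ and target $\lambda_0$. By \eqref{eq:square},
\[k(s_1)=[\lambda_0]\circ[\xi]^{-1}\circ[\lambda_{n+1}]^{-1}=[\xi']^{-1}.\]
The last claim follows from the transitivity of $m$.
\end{proof}

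\section{The parallel transport 2-functor}\label{sec:functor}

By Propositions \ref{prop:words} and \ref{prop:lifts}, it suffices to prove Theorem \ref{th:main} for the transport defined in Sections \ref{sec:paths} and \ref{sec:bigons}. We pass to thin homotopy classes, collect the axioms of a 2-functor, and check that the descent data are smooth.

\subsection{Thin homotopy invariance}

A bigon is \emph{thin} if its rank is at most one. A thin homotopy between bigons $\Sigma$ and $\Sigma'$ is a family $\Xi(r,s,t)$ over $\R^2$, with sitting instants, such that $\Xi(0,-,-)=\Sigma$, $\Xi(1,-,-)=\Sigma'$, and the two sides $\Theta_j=\Xi(-,j,-)$, $j=0,1$, are thin bigons.

\begin{proposition}\label{prop:thin}
\begin{enumerate}[(a)]
\item For a thin homotopy as above, $\varphi_{\Theta_1}\bullet\varphi_\Sigma=\varphi_{\Sigma'}\bullet\varphi_{\Theta_0}$.
\item If $\Sigma,\Sigma':\gamma\To\gamma'$ are thin bigons, then $\varphi_\Sigma=\varphi_{\Sigma'}$.
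\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:m}, both sides of (a) equal $m((0,0),(1,1))$ for $F_\Xi$. In (b), Lemma \ref{lem:rankone} provides a thin homotopy whose sides are identity bigons, and (a) applies.
\end{proof}

By (b) and Proposition \ref{prop:bigons}(a), thin bigons identify the anafunctors $F_\gamma$ of all paths in one thin homotopy class in a unique and transitive way. As in \cite[Section 6.1]{Wal18b}, we call the resulting anafunctor $F_{[\gamma]}$. By (a), $\varphi_\Sigma$ induces a 2-morphism $F_{[\gamma]}\To F_{[\gamma']}$ that depends only on the class $[\Sigma]$. By Proposition \ref{prop:bigons}(b) and (c), $c$ and $J_\gamma$ pass to classes as well.

\subsection{Organization in bicategories}

\begin{theorem}\label{th:functor}
Parallel transport defines a 2-functor
\[\tra:\Bun(M)\to\Fun(\Ptwo(M),\Tor)\]
that commutes with pullback. On the image of $L$, the $\eta_\gamma$ identify it with the 2-functor of Proposition \ref{prop:SW} followed by $i$.
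\end{theorem}

\begin{proof}
\emph{Objects.} Let $\tra_\cP$ be given by $\cP_x$, $F_{[\gamma]}$ and $\varphi_\Sigma$, with compositors $c$ and unitors $u_x$. It respects vertical and horizontal composition of bigons by Proposition \ref{prop:bigons}(a) and (b). For the associativity axiom, put $f=\gamma_3*(\gamma_2*\gamma_1):\R\to M$. Because of the sitting instants there are composable paths $\beta_j$ in $\R$ with $f\circ\beta_j=\gamma_j$. Let $D$ be the linear homotopy between the two bracketings of $\beta_3*\beta_2*\beta_1$. Then $f\circ D$ is a thin bigon between the two bracketings of $\gamma_3*\gamma_2*\gamma_1$. Lemma \ref{lem:model} and Proposition \ref{prop:bigons}(d) turn the axiom into the associativity of $\mu$ for $K^f$. In the same way, with $f=\gamma$, the unit axioms become the unit laws for $\mu$.

\emph{Morphisms.} A 1-morphism $J$ is sent to the components $J_x$ and $J_\gamma$. They are natural in bigons by Proposition \ref{prop:bigons}(c). By Lemma \ref{lem:model}, their compatibility with $c$ is the first displayed equation of Proposition \ref{prop:K}(c), and their compatibility with $u_x$ is the normalization of $\hat J$. So they form a pseudonatural transformation. By the second equation and $\widehat{\id}=\id$, this assignment preserves composition and identities. A 2-morphism $\theta$ is sent to the components $\theta_x$, which form a modification by the third equation. Restriction to points preserves both compositions of 2-morphisms.

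The remaining claims are Remark \ref{rem:pullback} and Proposition \ref{prop:trivial}. For the components at points they hold because $L$ restricts to $i$.
\end{proof}

\subsection{The transport 2-functor formalism}

We recall the definitions from \cite[Sections 2.2 and 3]{SW13}. Let $\pi:Y\to M$ be a surjective submersion, with fibre powers $Y^{[n]}$. A \emph{local trivialization} of a 2-functor $F:\Ptwo(M)\to\Tor$ is a strict 2-functor $\mathrm{triv}:\Ptwo(Y)\to B\Gamma$ with an adjoint equivalence $\tau:\pi^*F\to i\circ\mathrm{triv}$. Write $\bar\tau$ for the weak inverse. Local trivializations give the following \emph{descent data}:
\begin{itemize}
\item for $F$: the 2-functor $\mathrm{triv}$, the transformation $\pr_2^*\tau\circ\pr_1^*\bar\tau$ over $Y^{[2]}$, and modifications over $Y$ and $Y^{[3]}$;
\item for a pseudonatural transformation $\rho:F\to F'$: the transformation $\tau'\circ\pi^*\rho\circ\bar\tau$ over $Y$, and a modification over $Y^{[2]}$;
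\item for a modification $\mathcal A$: the modification $\id_{\tau'}\circ\pi^*\mathcal A\circ\id_{\bar\tau}$.
\end{itemize}
The modifications in the first two items are built from the units and counits of the adjoint equivalences. They go between composites of pullbacks of the listed transformations.

The bicategory $\mathrm{Trans}_\Gamma(M,\Tor)$ consists of those $F$, $\rho$ and $\mathcal A$ that have \emph{smooth} descent data for some local trivializations. This means that $\mathrm{triv}$ is smooth, that the transformations, read as functors on paths, are transport functors, and that the modifications are morphisms of transport functors. The last two conditions ask for smooth local models. They hold in particular if there are global ones, which is also how they are verified in \cite[Section 6.3]{Wal18b}:
\begin{enumerate}
\item[(S)] Each listed transformation is isomorphic to the image under $i$ of a smooth one, and these isomorphisms turn each listed modification into the image under $i$ of a smooth one.
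\end{enumerate}

\begin{theorem}\label{th:transport}
The 2-functor $\tra$ takes values in $\mathrm{Trans}_\Gamma(M,\Tor)$.
\end{theorem}

\begin{proof}
An object, 1-morphism or 2-morphism of $\Bun(M)$ involves at most two bundles. Choose a good open cover on whose members they are trivializable as in (P3), and let $Y$ be its disjoint union. For each of the bundles choose an adjoint equivalence $T:\pi^*\cP\to\cI_{A,B}$. By Theorem \ref{th:functor}, $\tra(T)$ followed by $\eta^{-1}$ is a local trivialization of $\tra_\cP$, with $\mathrm{triv}=F_{A,B}$ smooth.

The expressions that define descent data can be formed in $\Bun$, with $T$ in place of $\tau$. They give 1-morphisms between trivial bundles over $Y$ and $Y^{[2]}$, and 2-morphisms between composites of their pullbacks. Since $\tra$ is a 2-functor that commutes with pullback, it maps these to the descent data in question.

The components of $Y$ and $Y^{[2]}$ are contractible. By (P3), each of the 1-morphisms is therefore isomorphic to some $L(g,\phi)$. By (P3) again, these isomorphisms turn each of the 2-morphisms into some $L(w)$. Under $\eta$, the 2-functor $\tra$ sends $L(g,\phi)$ to $i(\rho_{g,\phi})$ and $L(w)$ to $i(\mathcal A_w)$. Both $\rho_{g,\phi}$ and $\mathcal A_w$ are smooth by Proposition \ref{prop:SW}. So (S) holds.
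\end{proof}

Theorems \ref{th:functor} and \ref{th:transport} prove both parts of Theorem \ref{th:main}.

\appendix
\section{Appendix}

\subsection{2-group connections and ordered exponentials}\label{app:local}

This subsection quotes \cite{SW11}. A \emph{$\Gamma$-connection} on $X$ is a pair of forms $A\in\Omega^1(X,\mathfrak g)$ and $B\in\Omega^2(X,\mathfrak h)$. It is \emph{fake-flat} if $dA+\frac12[A\wedge A]=\ta_*B$, and \emph{flat} if its curvature $dB+\alpha_*(A\wedge B)$ vanishes as well. A \emph{gauge transformation} $(g,\phi):(A,B)\to(A',B')$ consists of a smooth map $g:X\to G$ and a form $\phi\in\Omega^1(X,\mathfrak h)$ with
\begin{equation}\label{eq:gauge}
A'+\ta_*\phi=\Ad_gA-dg\,g^{-1},\qquad B'+\alpha_*(A'\wedge\phi)+d\phi+\tfrac12[\phi\wedge\phi]=(\alpha_g)_*B.
\end{equation}
Composition is $(g_2,\phi_2)\circ(g_1,\phi_1)=(g_2g_1,\phi_2+(\alpha_{g_2})_*\phi_1)$. A \emph{gauge 2-transformation} $(g_1,\phi_1)\To(g_2,\phi_2)$ is a smooth map $w:X\to H$ with
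\begin{equation}\label{eq:2gauge}
g_2=\ta(w)g_1,\qquad\phi_2+(\alpha_w)_*(A')\,w^{-1}=\Ad_w\phi_1-dw\,w^{-1}.
\end{equation}
With these morphisms the fake-flat $\Gamma$-connections form the 2-groupoid $\Con(X)$. Any pair $(g,\phi)$ can be applied to $(A,B)$ by solving \eqref{eq:gauge} for $(A',B')$. This preserves fake-flatness and flatness; see for example \cite[Section 2.2]{DS15}.

For a path $\gamma$, the path-ordered exponential $\poe_A(\gamma)$ is $\kappa(1)$, where $\dot\kappa=-A(\dot\gamma)\kappa$ and $\kappa(0)=1$. For a gauge transformation, $h_{g,\phi}(\gamma)$ denotes the $H$-component of $\poe_{(\phi,A')}(\gamma)\in H\rtimes G$. Explicitly, $h_{g,\phi}(\gamma)=w(1)$, where
\begin{equation}\label{eq:h}
\dot w=-\phi(\dot\gamma)\,w-(\alpha_w)_*(A'(\dot\gamma)),\qquad w(0)=1.
\end{equation}
The surface-ordered exponential $\soe_{A,B}(\Sigma)\in H$ of a fake-flat connection over a bigon is defined in \cite[Section 2.3.1]{SW11}. We need only the following properties.

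\begin{proposition}[{\cite[Section 2.3]{SW11}}]\label{prop:SW}
There is a 2-functor from $\Con(X)$ to the bicategory of smooth 2-functors $\Ptwo(X)\to B\Gamma$, smooth pseudonatural transformations and smooth modifications. It commutes with pullback. For $\gamma:x\to y$ and $\Sigma:\gamma\To\gamma'$ it is given by
\begin{align*}
F_{A,B}(\gamma)&=\poe_A(\gamma),&F_{A,B}(\Sigma)&=(\soe_{A,B}(\Sigma),\poe_A(\gamma)),\\
\rho_{g,\phi}(x)&=g(x),&\rho_{g,\phi}(\gamma)&=(h_{g,\phi}(\gamma)^{-1},g(y)\,\poe_A(\gamma)),
\end{align*}
and $\mathcal A_w(x)=(w(x),g_1(x))$.
\end{proposition}

Written out, the naturality of $\rho_{g,\phi}$ in bigons is \cite[Lemma 2.19]{SW11}:
\begin{equation}\label{eq:stokes}
\soe_{A',B'}(\Sigma)\,h_{g,\phi}(\gamma)^{-1}=h_{g,\phi}(\gamma')^{-1}\,\alpha(g(y),\soe_{A,B}(\Sigma)).
\end{equation}

\subsection{The Poincar\'e lemma}

Part (a) of the next lemma is the higher Poincar\'e lemma of \cite{DS15}.

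\begin{lemma}\label{lem:poincare}
Let $X$ be a box.
\begin{enumerate}[(a)]
\item Every flat $\Gamma$-connection on $X$ is gauge equivalent to $(0,0)$.
\item Evaluation at any point of $X$ is an equivalence $\Hom_{\Con(X)}((0,0),(0,0))\to\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\iota$ be contraction with the first coordinate field $\partial_1$. Applying $(g,0)$, where $g$ solves $\partial_1g=g\,\iota A$, achieves $\iota A=0$. Next let $\phi$ be the integral of $\iota B$ in the first coordinate, so that $\iota\phi=0$ and $\iota\,d\phi=\iota B$. Applying $(1,\phi)$ achieves $\iota B=0$ and keeps $\iota A=0$. Contracting the two flatness equations with $\partial_1$ now gives $\partial_1A=0$ and $\partial_1B=0$. So $(A,B)$ is pulled back from a flat connection on a box of lower dimension, and we conclude by induction.

(b) It suffices to show that the inclusion of the constant gauge transformations is an equivalence. It is fully faithful, because \eqref{eq:2gauge} gives $dw=0$ when $\phi_1=\phi_2=0$. For any $(g,\phi):(0,0)\to(0,0)$ we have $d\phi+\frac12[\phi\wedge\phi]=0$. As $X$ is simply connected, $\phi=w^{-1}dw$ for some $w:X\to H$. This $w$ is a 2-transformation to $(\ta(w)g,0)$, and $\ta(w)g$ is constant because $\ta_*\phi=-dg\,g^{-1}$.
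\end{proof}

\subsection{Maps of rank one}

The last lemma concerns only the manifold $M$. It is due to Faria Martins and Picken \cite[Appendix]{FMP10}, who need it to define the vertical composition of classes of bigons.

\begin{lemma}\label{lem:rankone}
Any two thin bigons $\Sigma,\Sigma':\gamma\To\gamma'$ are related by a thin homotopy whose sides are identity bigons.
\end{lemma}

\begin{proof}
Because of the sitting instants, the required boundary values define a smooth map $f$ of rank at most one on the complement in $\R^3$ of a closed cube $C\subset(0,1)^3$. Its image $Z$ is compact. We need a smooth map $\R^3\to M$ of rank at most two that equals $f$ outside a compact subset of $(0,1)^3$.

Embed $M$ in $\R^N$, with the maximum norm, and let $\varpi$ be the retraction of a tubular neighbourhood. After rescaling, $\varpi$ is defined within distance $4$ of $Z$. By Sard's theorem, $Z$ projects to a null set in each coordinate 2-plane. After a translation, therefore, no point of $Z$ has two integer coordinates. By compactness there is $0<\delta<\frac14$ such that $Z$ lies in the set $O$ of points having at most one coordinate within $\delta$ of $\Z$.

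Choose a smooth non-decreasing function $\R\to\R$ that equals $n+\frac12$ on $[n+\delta,n+1-\delta]$ for all $n\in\Z$. Let $q:\R^N\to\R^N$ apply it to every coordinate. Then $q$ moves points by at most $1$. It maps $O$ into the graph $\Lambda$ of points having at most one coordinate outside $\Z+\frac12$. Moreover, $O$ contains all points within $\frac14$ of $\Lambda$.

Let $\Lambda_0$ be the union of the closed edges of $\Lambda$ that meet $q(Z)$. A graph has trivial $\pi_2$. So $q\circ f$, restricted to the outside of a cube slightly larger than $C$, extends to a continuous map $\R^3\to\Lambda_0$. Approximate this extension within $\frac14$ by a smooth map $e:\R^3\to\R^N$ that equals $q\circ f$ outside a closed cube $C'\subset(0,1)^3$ containing $C$. Choose a smooth $\chi:\R^3\to[0,1]$ with compact support in $(0,1)^3$ and equal to $1$ near $C'$. Put
\[\Xi=\varpi\circ\big((1-\chi)\,f+\chi\,(q\circ e)\big).\]
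The argument of $\varpi$ stays within distance $4$ of $Z$, and $\Xi=f$ off the support of $\chi$. Near $C'$, the map $\Xi$ factors through $q\circ e$, which takes values in $\Lambda$ and so has rank at most one. Outside $C'$ we have $q\circ e=q\circ q\circ f$, so $\Xi$ is a smooth function of the pair $(\chi,f)$, which has rank at most two.
\end{proof}

\end{document}
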